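\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf Rationality criteria for twisted representations\\[2mm]
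of vertex operator superalgebras}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a simple self-dual vertex operator superalgebra of CFT type with
$C_2$-cofinite even part, and let $g$ be an automorphism of finite order. We
show that $V$ is $g$-rational if and only if $A_g(V)$ is semisimple, and also
if and only if $L(0)$ is diagonalizable on all admissible $g$-twisted modules.
In particular, if $V$ is not rational then it has a logarithmic module.
Moreover, $g$-rationality is equivalent to $g\sigma$-rationality, where
$\sigma$ is the parity automorphism, and it follows from $g^k$-rationality for
any integer $k$.
\end{abstract}

\section{Introduction}

An orbifold theory is assembled from the twisted modules of a vertex operator
algebra, and the first question about these modules is whether they are
completely reducible. The usual tool is the associative algebra of Zhu
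\cite{Z}, with its super \cite{KW} and twisted \cite{DLM2} versions. Dong and
Zhao \cite{DZ} attached such an algebra $A_g(V)$ to a vertex operator
superalgebra $V$ and an automorphism $g$ of finite order. Their main theorem
says that if $V$ is $g$-rational, then $A_g(V)$ is finite dimensional and
semisimple, the simple admissible $g$-twisted modules are ordinary and finite
in number, and $V$ is $g^{-1}$-rational. These are necessary conditions, and
they do not tell us when $V$ is $g$-rational.

Sufficient conditions are known in the $C_2$-cofinite case, chiefly for $g=1$.
McRae \cite{Mc3} proved that a simple, self-dual, nonnegatively graded,
$C_2$-cofinite vertex operator algebra is rational if $A(V)$ is semisimple.
Wang and Yang \cite{WY} recently characterized rationality by the modular
invariance of the one-point trace functions, without assuming self-duality.
For $g\ne1$, the theorem of Carnahan and Miyamoto \cite{CM} shows that a
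strongly rational vertex operator algebra is $g$-rational, and the super case
is treated in \cite{DRY} when the even part is regular. These twisted results
assume that the untwisted modules are completely reducible, which is not a
necessary condition.

This paper gives conditions for $g$-rationality which are both necessary and
sufficient. Suppose that $V$ is simple, self-dual and of CFT type, and that
its even part is $C_2$-cofinite. We prove in Theorem \ref{main} that the
converse of the theorem of Dong and Zhao holds: $V$ is $g$-rational if
$A_g(V)$ is semisimple. We also prove that $V$ is $g$-rational as soon as the
single operator $L(0)$ is diagonalizable on the admissible $g$-twisted
modules. As far as we know, this is new even for vertex operator algebras and
$g=1$. It says that every non-rational algebra in this class is logarithmic.
Thus the usual way of disproving rationality, by exhibiting a Jordan block
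(see \cite{AV} for a recent instance), is always available. The passage from
$g$ to $g^{-1}$ in \cite{DZ} is strengthened as well: $V$ is $g$-rational if
it is $g^k$-rational for some integer $k$, and it is $g$-rational if and only
if it is $g\sigma$-rational. In particular the Neveu--Schwarz sector is
semisimple exactly when the Ramond sector is.

The proofs take place in the module category of a fixed point subalgebra. This
category is modular, though not necessarily semisimple, by the recent preprint
\cite{Mc5}, on which our results depend. The main new step is Theorem
\ref{cat}, which shows that a sector of a modular category is semisimple if
the twist has finite order on it. For projective objects, finite order makes
the Frobenius--Schur indicators periodic. A congruence modulo primes then
gives a linear relation among the classes of projective objects, and this
relation forces semisimplicity.

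Several ideas in that argument have a history. The link between indicators and
the twist, and the congruence at a prime, were used in the semisimple case to
prove Cauchy's theorem for Hopf algebras \cite{KSZ} and for spherical fusion
categories \cite{NS}. Indicators of non-semisimple Hopf algebras are studied in
\cite{KMN}, \cite{S1}. The last step is a twisted form of the degeneracy of
the Cartan matrix \cite{Lo}, \cite{EO}, and uses Hopf link operators as in
\cite{GR}. Theorem \ref{cat} is a counterpart for modular categories of the
question in \cite{EG} whether a complex Hopf algebra of finite dimension and
finite exponent is semisimple; see \cite{LZ} for a partial answer to that
question. The criterion involving $A_g(V)$ is obtained by adapting the lowest
weight argument of \cite{Mc3}.

Section 2 fixes the notation and states the results that we quote. In Section
3 we introduce the sectors $\cC_g$ of a modular category and give a numerical
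condition for their semisimplicity. Section 4 treats the indicators and
contains Theorem \ref{cat}. In Section 5 we compare $\cC_g$ with the category
of $g$-twisted modules, and in Section 6 we prove the main theorem. Two
examples are worked out in Section 7.

\section{Twisted modules and the fixed point algebra}

We follow the definitions of \cite{DZ}. Thus
$V=\bigoplus_{n\in\frac12\Z_+}V_n$, the even part $V_{\bar0}$ is the sum of
the spaces of integral weight, and $\sigma=e^{2\pi iL(0)}$. Vertex operator
algebras are the case $\sigma=1$. Twisted modules are not required to carry a
parity grading.

Let $g$ be an automorphism of finite order and $M$ a weak $g$-twisted module.
If $gu=e^{2\pi ia}u$ with $a\in\Q$, then
\begin{equation}\label{moding}
Y_M(u,z)=\sum_{n\in a+\Z}u_nz^{-n-1}.
\end{equation}
For $v\in V$, $w\in M$ and all large integers $k$ we have
\begin{equation}\label{assoc}
(z_0+z_2)^{k+a}Y_M(u,z_0+z_2)Y_M(v,z_2)w
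=(z_2+z_0)^{k+a}Y_M(Y(u,z_0)v,z_2)w .
\end{equation}
For subspaces $E\subset V$ and $W\subset M$, let $E\cdot W$ be the span of the
vectors $v_nw$ with $v\in E$, $w\in W$. A standard consequence of associativity
is that $V\cdot W$ is the submodule generated by $W$ (cf.\ \cite{DM}).

The \emph{degree} of $v_n$ is $\wt v-n-1$. It lies in $\frac1T\Z$, where $T$
is the order of $g\sigma$. The module $M$ is \emph{admissible} if it has a
$\frac1T\Z_+$-grading compatible with these degrees, and $V$ is
\emph{$g$-rational} if every admissible $g$-twisted module is a direct sum of
simple ones. Let $\Omega(M)$ be the space of vectors killed by all operators of
negative degree, and put $o(v)=v_{\wt v-1}$. Recall that $A_g(V)$ is a quotient
$V/O_g(V)$, and that the automorphisms of $V$ commuting with $g$ act on it.

\begin{thm}[{\cite[Theorems 5.1 and 6.6]{DZ}}]\label{DZthm}
{\rm(i)} The operators $o(v)$, with $v$ fixed by $g\sigma$, make $\Omega(M)$ an
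$A_g(V)$-module.

{\rm(ii)} If $V$ is $g$-rational, then $A_g(V)$ is finite dimensional and
semisimple.
\end{thm}

\begin{de}
We call $V$ \emph{strongly finite} if $V$ is simple, $V_0=\C{\bf1}$,
$L(1)V_1=0$ and $V_{\bar0}$ is $C_2$-cofinite.
\end{de}

The condition $L(1)V_1=0$ expresses self-duality \cite{Li}. For the rest of
this section $V$ is strongly finite and $G$ is a finite abelian group of
automorphisms containing $\sigma$. Write
\[
V=\bigoplus_{\chi\in\widehat G}V^\chi,\qquad U=V^G,
\]
where $G$ acts on $V^\chi$ through the character $\chi$. Let $\cC$ be the
category of grading-restricted generalized $U$-modules. We write
$W_{[\lambda]}$ for a generalized eigenspace of $L(0)$. By a \emph{modular
category} we mean a finite ribbon tensor category over $\C$ whose braiding $c$
is nondegenerate; it need not be semisimple. The next theorem collects known
results.

\begin{thm}\label{known}
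{\rm(i)} $U$ is a simple, self-dual, $C_2$-cofinite vertex operator algebra of
CFT type {\rm\cite{DM}, \cite{Li}, \cite{Mi2}}.

{\rm(ii)} $\cC$ is a finite abelian category, its objects have rational
weights, and every weak $U$-module is a sum of submodules lying in $\cC$
{\rm\cite{ABD}, \cite{Mi1}, \cite{H}}.

{\rm(iii)} With the tensor product $\boxtimes$ of {\rm\cite{HLZ}} and the twist
$\theta=e^{2\pi iL(0)}$, the category $\cC$ is modular
{\rm\cite[Theorem 4.5]{Mc5}}. The universal intertwining operator $\cY$ of
type $\binom{A\boxtimes B}{A\ B}$ satisfies
\begin{equation}\label{monodromy}
c_{B,A}c_{A,B}\,\cY(a,z)b=\cY(a,e^{2\pi i}z)b .
\end{equation}

{\rm(iv)} Each $V^\chi$ is a simple $U$-module,
$V^\chi\boxtimes V^{\chi'}\cong V^{\chi\chi'}$, and both $c_{V^\chi,V^\chi}$
and $\theta_{V^\chi}$ are the scalar $\chi(\sigma)$ {\rm\cite{Mc1}}.

{\rm(v)} Let $g\in G$ and $W\in\cC$. If $c_{W,V^\chi}c_{V^\chi,W}$ is the
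scalar $\chi(g)^{-1}$ for every $\chi$, then the $U$-action on
$V\boxtimes W=\bigoplus_\chi V^\chi\boxtimes W$ extends to a weak $g$-twisted
$V$-module structure {\rm\cite{CKM}, \cite[Section 4.2]{Mc2}}.
\end{thm}

\section{The sectors $\cC_g$}

In this section and the next, $\cC$ is an arbitrary modular category. We take
it to be strict, with product $\otimes$ and unit $\I$. We assume that $\theta$
acts on each simple object by a root of unity. We fix a finite abelian group
$G$, an element $\sigma\in G$ with $\sigma^2=1$, and invertible objects
$J_\chi$, $\chi\in\widehat G$, such that
\begin{equation}\label{J}
J_1=\I,\qquad J_\chi\otimes J_{\chi'}\cong J_{\chi\chi'},\qquad
c_{J_\chi,J_\chi}=\chi(\sigma),\qquad\theta_{J_\chi}=\chi(\sigma).
\end{equation}
By Theorem \ref{known} these assumptions hold in the situation of Section 2,
with $J_\chi=V^\chi$.

Denote by $\tr^l_Y$ and $\tr^r_Y$ the partial traces over a left and a right
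tensor factor $Y$. Then
\[
\theta_Y^{\pm1}=\tr_Y^l(c_{Y,Y}^{\pm1})=\tr_Y^r(c_{Y,Y}^{\pm1}),
\]
so \eqref{J} gives $\dim J_\chi=1$. We use three general facts.

\begin{itemize}
\item[(M1)] The product $\otimes$ is exact, and projective objects are the same
as injective objects. If $P$ is projective, so are $P^*$ and $P\otimes Y$ for
every $Y$ \cite[Sections 4.2 and 6.1]{EGNO}.
\item[(M2)] $\cC$ is unimodular \cite[Proposition 4.5]{ENO}. Hence the
projective cover of a simple object $X$ has socle isomorphic to $X$
\cite[Sections 6.4 and 6.5]{EGNO}.
\item[(M3)] Let $\cZ(\cC)$ be the center of $\cC$. Its objects are pairs
$(Z,\beta)$, with a half-braiding $\beta_Y:Z\otimes Y\to Y\otimes Z$. Give
$A\otimes B$ the half-braiding
\begin{equation}\label{half}
\beta_Y=(c_{A,Y}\otimes1_B)(1_A\otimes c_{Y,B}^{-1}).
\end{equation}
This defines an equivalence from the Deligne product of $\cC$ and its reverse
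onto $\cZ(\cC)$ \cite[Theorem 1.1]{S3}. In particular, every object of
$\cZ(\cC)$ is a quotient of a finite direct sum of objects $A\otimes B$ with
$A$ and $B$ indecomposable.
\end{itemize}

Since $J_\chi$ is invertible, we can write
$c_{W,J_\chi}c_{J_\chi,W}=1_{J_\chi}\otimes m_\chi(W)$ for a natural
automorphism $m_\chi$ of the identity functor. The hexagon identities give
$m_\chi m_{\chi'}=m_{\chi\chi'}$ and
$m_\chi(W\otimes W')=m_\chi(W)\otimes m_\chi(W')$. For $g\in G$, let $\cC_g$ be
the full subcategory on which $m_\chi=\chi(g)^{-1}$ for all $\chi$. Then
\[
\cC=\bigoplus_{g\in G}\cC_g,\qquad \cC_g\otimes\cC_h\subset\cC_{gh},\qquad
\cC_g^{\,*}=\cC_{g^{-1}} .
\]
The scalar $\theta_{J_\chi}$ is multiplicative in $\chi$, so the balancing
identity shows that $J_\chi\in\cC_1$. Note that $\cC_g$ is semisimple if and
only if all its objects are projective in $\cC$.

Let $K$ be the complexified Grothendieck group of $\cC$, and let $\Pi\subset K$
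be the span of the classes of projective objects. Put
\[
\epsilon_g=\sum_{\chi\in\widehat G}\chi(g)[J_\chi]\in K .
\]

\begin{prop}\label{hopf}
If $\epsilon_g\in\Pi$, then $\cC_g$ is semisimple.
\end{prop}

\pf Let $X\in\cC_g$ be simple. For $Y\in\cC$ put
\[
H(Y)=\tr^l_Y(c_{X,Y}c_{Y,X})\in\End(X)=\C .
\]
It is well known that $H$ is additive on exact sequences
$0\to Y_1\to Y\to Y_2\to0$; we recall the reason. Consider the subobjects
$E=Y_2^*\otimes Y+Y^*\otimes Y_1$ and $E_0=Y_2^*\otimes Y_1$ of $Y^*\otimes Y$.
The coevaluation has image in $E$ and the evaluation kills $E_0$. On
$E/E_0=(Y_1^*\otimes Y_1)\oplus(Y_2^*\otimes Y_2)$ they induce the
corresponding maps for $Y_1$ and $Y_2$. By naturality,
$1_{Y^*}\otimes c_{X,Y}c_{Y,X}$ preserves $E\otimes X$ and $E_0\otimes X$, and
it induces the double braidings with $Y_1$ and $Y_2$. Thus
$H(Y)=H(Y_1)+H(Y_2)$, and $H$ is a linear function on $K$.

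Now $H(J_\chi)=\chi(g)^{-1}$, so $H(\epsilon_g)=|G|\neq0$. Hence $H(Y)\ne0$ for
some projective $Y$. The morphism $H(Y)1_X$ factors through the projective
object $Y^*\otimes Y\otimes X$. Therefore $X$ is projective. \qed

\begin{lem}\label{parity}
$\epsilon_g\in\Pi$ if and only if $\epsilon_{g\sigma}\in\Pi$.
\end{lem}

\pf Define a linear operator $\Theta$ on $K$ by $\Theta[X]=\theta_X[X]$ for
simple $X$. If $P$ is indecomposable, then $\theta_P$ is a scalar plus a
nilpotent endomorphism, and $\theta$ acts by that scalar on every composition
factor of $P$. So $[P]$ is an eigenvector of $\Theta$, and
$\Theta\Pi\subset\Pi$. By \eqref{J}, $\Theta$ interchanges $\epsilon_g$ and
$\epsilon_{g\sigma}$. \qed

\begin{lem}\label{roots}
If $\cC_{g^k}$ is semisimple for some integer $k$, then $\cC_g$ is semisimple.
\end{lem}

\pf As $g$ has finite order, we may assume $k\ge1$. Let $X\in\cC_g$. Then
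$X^{\otimes k}$ lies in $\cC_{g^k}$ and is projective. By the duality axioms,
$X$ is a direct summand of $X\otimes X^*\otimes X$. Using the braiding, we see
that $X^{\otimes j}$ is a direct summand of $X^{\otimes(j+1)}\otimes X^*$ for
each $j\ge1$. By (M1) and descending induction on $j$, the object $X$ is
projective. \qed

\section{The indicators $\nu_n$}

The aim of this section is to deduce $\epsilon_g\in\Pi$ from a condition on
the twist. Fix a projective object $P$, and write $P^n$ for $P^{\otimes n}$.

A morphism $f:Y\otimes P\to P\otimes Y$ gives rise to two operators. The first
acts on $\Hom_\cC(P,Z)$, for any $(Z,\beta)\in\cZ(\cC)$, by
\[
f\cdot\alpha=\tr^l_Y\bigl(\beta_Y\,(\alpha\otimes1_Y)\,f\bigr).
\]
If $\pi$ is a morphism in $\cZ(\cC)$, then
$f\cdot(\pi\alpha)=\pi(f\cdot\alpha)$. The second acts on the finite
dimensional space $\Hom(Y,\I)$ by
\begin{equation}\label{Rf}
R_f\gamma=\tr^r_P\bigl((1_P\otimes\gamma)f\bigr).
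\end{equation}
Here $(1_P\otimes\gamma)f$ is regarded as a morphism
$Y\otimes P\to\I\otimes P$. The first operator determines the ordinary trace
$\Tr R_f$ of the second, in the following sense.

\begin{lem}\label{trace}
Let $f_i:Y_i\otimes P\to P\otimes Y_i$ be finitely many morphisms. Suppose that
$\sum_if_i\cdot\alpha=0$ for all indecomposable $A,B$ and all
$\alpha:P\to A\otimes B$, with the half-braiding \eqref{half}. Then
$\sum_i\Tr R_{f_i}=0$.
\end{lem}

\pf Since $P$ is projective, (M3) shows that $\sum_if_i\cdot\alpha=0$ for every
$(Z,\beta)\in\cZ(\cC)$ and every $\alpha:P\to Z$. We apply this to the coend
\[
L=\int^{Y\in\cC}Y^*\otimes P\otimes Y,\qquad
\iota_Y:Y^*\otimes P\otimes Y\to L .
\]
This coend exists, and it has a half-braiding which satisfies
\begin{equation}\label{free}
\beta_Y(\iota_\I\otimes1_Y)=(1_Y\otimes\iota_Y)(\coev_Y\otimes1_{P\otimes Y}),
\end{equation}
where $\coev_Y:\I\to Y\otimes Y^*$. Indeed, $L$ is the value at $P$ of the left
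adjoint of the forgetful functor $\cZ(\cC)\to\cC$ (see \cite{BV}, \cite{S2}).
Let $f\mapsto\hat f$ be the adjunction isomorphism
\[
\Hom(Y\otimes P,P\otimes Y)\cong\Hom(P,Y^*\otimes P\otimes Y).
\]
By \eqref{free} and the duality axiom, $f\cdot\iota_\I=\iota_Y\hat f$. Hence
\begin{equation}\label{zero}
\sum_i\iota_{Y_i}\hat f_i=0\quad\text{in }\Hom(P,L).
\end{equation}

The functor $\Hom(P,-)$, from $\cC$ to finite dimensional vector spaces, is
exact. As $\cC$ is finite, this functor has a right adjoint and so preserves
coends. Thus
\[
\Hom(P,L)=\int^{Y}\Hom(Y\otimes P,P\otimes Y),
\]
with structure maps $f\mapsto\iota_Y\hat f$. In view of \eqref{zero}, it
suffices to show that $f\mapsto\Tr R_f$ is dinatural in $Y$.

Let $u:Y\to Y'$ and $k:Y'\otimes P\to P\otimes Y$. Formula \eqref{Rf} defines a
map $R_k:\Hom(Y,\I)\to\Hom(Y',\I)$. If $u^\sharp$ denotes composition with $u$,
then
\[
R_{k(u\otimes1_P)}=u^\sharp R_k,\qquad R_{(1_P\otimes u)k}=R_ku^\sharp .
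\]
These two operators have the same trace, which is the required dinaturality.
\qed

\medskip
For $n\geq1$ and $\chi\in\widehat G$, take $Y=J_\chi\otimes P^n$ and
\[
f_{n,\chi}=c_{J_\chi,P}\otimes1_{P^n}:\ J_\chi\otimes P^{n}\otimes P\to
P\otimes J_\chi\otimes P^n .
\]
Write $R_{n,\chi}$ for the associated operator on $\Hom(J_\chi\otimes P^n,\I)$.
We now compute both actions of $f_{n,\chi}$.

\begin{lem}\label{action}
If $A\in\cC_h$, $B\in\cC$ and $\alpha:P\to A\otimes B$, then
\[
f_{n,\chi}\cdot\alpha=\chi(h)^{-1}(\theta_A^n\otimes\theta_B^{-n})\,\alpha .
\]
\end{lem}

\pf Put $Z=A\otimes B$ and $J=J_\chi$. For $f:Y\otimes P\to P\otimes Y$ and
$f':Y'\otimes P\to P\otimes Y'$, set $f*f'=(f\otimes1_{Y'})(1_Y\otimes f')$. We
have $\beta_{Y\otimes Y'}=(1_Y\otimes\beta_{Y'})(\beta_Y\otimes1_{Y'})$. Taking
the trace over $Y$ first and then over $Y'$, we get
\[
(f*f')\cdot\alpha=f'\cdot(f\cdot\alpha).
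\]
Let $\tau=1_{P\otimes P}$, viewed as a morphism $Y\otimes P\to P\otimes Y$ with
$Y=P$. Then $f_{n,\chi}=c_{J,P}*\tau*\cdots*\tau$, with $n$ factors $\tau$. So
it is enough to compute the actions of $c_{J,P}$ and $\tau$.

By \eqref{half}, $\beta_Jc_{J,Z}=c_{A,J}c_{J,A}\otimes1_B=\chi(h)^{-1}$. Since
$\dim J=1$, naturality of the braiding gives
\[
c_{J,P}\cdot\alpha=\tr^l_J(\beta_Jc_{J,Z})\,\alpha=\chi(h)^{-1}\alpha .
\]
Cyclicity of the partial trace and naturality of $\beta$ give
\[
\tau\cdot\alpha=\tr^l_P\bigl(\beta_P(\alpha\otimes1_P)\bigr)
=\tr^l_Z\bigl((\alpha\otimes1_Z)\beta_P\bigr)=\tr^l_Z(\beta_Z)\,\alpha .
\]
In the diagram of $\tr^l_Z(\beta_Z)$, the strand $A$ has one positive curl and
the strand $B$ has one negative curl. At both mixed crossings $A$ passes over
$B$. The strands can therefore be separated, and
$\tr^l_Z(\beta_Z)=\theta_A\otimes\theta_B^{-1}$. \qed

\begin{lem}\label{rotation}
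$(R_{n,\chi})^n$ is the scalar $\chi(\sigma)$.
\end{lem}

\pf Put $J=J_\chi$ and let $\gamma:J\otimes P^n\to\I$. By naturality,
$1_P\otimes\gamma=(\gamma\otimes1_P)c_{J\otimes P^n,P}^{-1}$. Also
$c_{J\otimes P^n,P}=f_{n,\chi}(1_J\otimes c_{P^n,P})$. Hence
$R_{n,\chi}\gamma=\gamma(1_J\otimes\rho)$, where
\[
\rho=\tr^r_P(c_{P^n,P}^{-1})
=(1_{P^{n-1}}\otimes\theta_P^{-1})\,c_{P^{n-1},P}^{-1}.
\]
This ribbon braid moves the first strand to the last place and gives it a
negative twist. Its $n$-th power is the negative full twist, that is,
$\rho^n=\theta_{P^n}^{-1}$. Under the natural isomorphism
$\Hom(J\otimes P^n,\I)\cong\Hom(P^n,J^*)$, the operator $(R_{n,\chi})^n$
becomes composition with $\theta_{P^n}^{-1}$. By naturality of $\theta$, this
is the scalar $\theta_{J^*}^{-1}=\chi(\sigma)$. \qed

\medskip
Fix $g\in G$ and define
\[
\nu_n(P)=\sum_\chi\chi(g)\Tr R_{n,\chi},\qquad
\ell(P)=\sum_\chi\chi(g\sigma)\dim\Hom(P,J_\chi^*).
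\]
For trivial $G$, the $\nu_n(P)$ are the Frobenius--Schur indicators of $P$, up
to the direction of rotation. Let $p$ be an odd prime and
$\zeta_p=e^{2\pi i/p}$. By Lemma \ref{rotation}, $R_{1,\chi}=\chi(\sigma)$, and
the eigenvalues of $\chi(\sigma)R_{p,\chi}$ are $p$-th roots of unity.
Therefore, in the ring of all algebraic integers,
\begin{equation}\label{cong}
\nu_1(P)=\ell(P),\qquad \nu_p(P)\equiv\ell(P^p)\pmod{1-\zeta_p}.
\end{equation}

\begin{prop}\label{period}
Suppose that $\theta^N=1$ on $\cC_g$, where $N\geq1$. If $P\in\cC_1$ is
projective, then $\nu_{n+N}(P)=\nu_n(P)$ for all $n\ge1$.
\end{prop}

\pf Let $A,B$ be indecomposable, with $A\in\cC_h$, and let
$\alpha:P\to A\otimes B$ be nonzero. Since $P\in\cC_1$, we have
$B\in\cC_{h^{-1}}$. By Lemma \ref{action},
\[
\sum_\chi\chi(g)f_{n,\chi}\cdot\alpha
=|G|\,\delta_{g,h}\,(\theta_A^n\otimes\theta_B^{-n})\alpha .
\]
If $h=g$, then $A$ and $B^*$ lie in $\cC_g$, so $\theta_A^N=1$ and
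$\theta_B^N=1$. Thus for every $h$ the right side is unchanged when $n$ is
replaced by $n+N$. Now apply Lemma \ref{trace} to the morphisms
$\chi(g)f_{n+N,\chi}$ and $-\chi(g)f_{n,\chi}$. \qed

\begin{thm}\label{cat}
For $g\in G$ the following are equivalent:

{\rm(i)} $\cC_g$ is semisimple.

{\rm(ii)} $\theta_W$ is diagonalizable for every $W\in\cC_g$.

{\rm(iii)} $\epsilon_g\in\Pi$.

\noindent In particular, a modular category over $\C$ whose twist has finite
order is semisimple.
\end{thm}

\pf Clearly (i) implies (ii), and (iii) implies (i) by Proposition \ref{hopf}.
Assume (ii). There are finitely many simple objects and their twists are roots
of unity, so $\theta^N=1$ on $\cC_g$ for some $N\ge1$.

We claim that $\ell(P)=\ell(Q)$ whenever $P$ and $Q$ are projective and have
the same composition factors. As $J_\chi^*\in\cC_1$, we may replace $P$ and $Q$
by their components in $\cC_1$. If $R$ is projective, then by (M1) the functor
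$R\otimes-$ sends exact sequences to split ones, so
$R\otimes P\cong R\otimes Q$. Changing one factor at a time, we get
$P^n\cong Q^n$ for all $n\ge2$. Let $p$ be an odd prime with
$p\equiv1\pmod N$. By Proposition \ref{period} and \eqref{cong},
\[
\ell(P)=\nu_p(P)\equiv\ell(P^p)=\ell(Q^p)\equiv\nu_p(Q)=\ell(Q)
\pmod{1-\zeta_p}.
\]
If the algebraic integer $\ell(P)-\ell(Q)$ were nonzero, it would divide a
nonzero rational integer $m$. The non-unit $1-\zeta_p$ would divide both $m$
and $p$, and hence $p$ would divide $m$. This is impossible, since there are
infinitely many such primes $p$. The claim follows.

Let $X_1,\dots,X_r$ be the simple objects, with projective covers $P_i$ and
injective hulls $I_i$. The function $\ell$ is additive on direct sums. By the
claim, it vanishes on the kernel of the Cartan map
$\bigoplus_i\Z[P_i]\to\bigoplus_i\Z[X_i]$. So there are $a_i\in\C$ such that,
for every projective $P$,
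\[
\ell(P)=\sum_ia_i[P:X_i]=\sum_ia_i\dim\Hom(P,I_i).
\]
Take $P=P_j$ and use $\dim\Hom(P_j,W)=[W:X_j]$. This gives
\[
\sum_\chi\chi(g\sigma)[J_\chi^*]=\sum_ia_i[I_i]\quad\text{in }K.
\]
Taking duals and using (M1), we find that $\epsilon_{g\sigma}\in\Pi$. Now (iii)
follows from Lemma \ref{parity}. The last assertion is the case $G=1$. \qed

\section{Twisted modules as objects of $\cC_g$}

We return to the setting of Section 2. Thus $V$ is strongly finite, $\cC$ is
the module category of $U=V^G$, and $g\in G$. By Theorem \ref{known}(v), each
$W\in\cC_g$ is a direct summand, over $U$, of the $g$-twisted module
$V\boxtimes W$. This module is admissible. Indeed, it has finite length over
$U$, so we can split it according to the classes of its weights modulo
$\frac1T\Z$ and shift the weight grading on each summand. The next lemma goes
in the opposite direction.

\begin{lem}\label{restrict}
Let $M$ be a weak $g$-twisted $V$-module.

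{\rm(i)} If $v\in V$ and $w\in M$ are nonzero, then $Y_M(v,z)w\ne0$.

{\rm(ii)} If $W\in\cC$ is a $U$-submodule of $M$, then $V^\chi\cdot W$ is a
quotient of $V^\chi\boxtimes W$, and $W\in\cC_g$.
\end{lem}

\pf (i) By \eqref{assoc}, the set of $v$ with $Y_M(v,z)w=0$ is a submodule of
$V$. It does not contain ${\bf1}$, so it is zero because $V$ is simple.

(ii) Put $E=V^\chi\cdot W$. This is a weak $U$-module, and $Y_M$ restricts to a
surjective intertwining operator of type $\binom{E}{V^\chi\ W}$. For the first
assertion it suffices to show that $E\in\cC$. By Theorem \ref{known}(ii), $E$
is the direct sum of the spaces $E_{[\lambda]}$, and its weights are bounded
below. So the contragredient $E'=\bigoplus_\lambda E_{[\lambda]}^*$ is a weak
$U$-module, and it is the sum of its submodules $F\in\cC$. For such an $F$ the
restriction map $E\to F'$ is onto. Hence $F'$ is the target of a surjective
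intertwining operator, and is a quotient of $V^\chi\boxtimes W$. The lengths of
the modules $F$ are therefore bounded. So $E'$, and with it $E$, lies in $\cC$.

For the second assertion we may assume that $0\neq W\in\cC_h$. Let
$v\in V^\chi$ and $w\in W$. As $Y_M$ factors through $V^\chi\boxtimes W$,
formula \eqref{monodromy} gives
\[
Y_M(v,e^{2\pi i}z)w=\chi(h)^{-1}Y_M(v,z)w .
\]
By \eqref{moding}, the same identity holds with $g$ in place of $h$. By (i),
$\chi(h)=\chi(g)$ for all $\chi$. Thus $h=g$. \qed

\begin{prop}\label{regular}
If $\cC_g$ is semisimple, then every weak $g$-twisted $V$-module $M$ is a
direct sum of irreducible ordinary $g$-twisted modules.
\end{prop}

\pf By Theorem \ref{known}(ii) and Lemma \ref{restrict}, $M$ is a sum of simple
$U$-submodules $X\in\cC_g$. It is enough to show that each $V\cdot X$ is a sum
of irreducible ordinary modules.

Make $M\otimes\C[\widehat G]$ a weak $g$-twisted module by letting
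$v\in V^\chi$ act as $Y_M(v,z)\otimes\chi$. The submodule generated by
$X\otimes1$ is
\[
\widetilde X=\bigoplus_\chi(V^\chi\cdot X)\otimes\chi,
\]
and it maps onto $V\cdot X$. Each $V^\chi\boxtimes X$ is simple, since $V^\chi$
is invertible. By Lemma \ref{restrict}, each summand of $\widetilde X$ is then
a simple $U$-module. So $\widetilde X$ is an ordinary $g$-twisted module of
finite length.

Let $S\neq0$ be the sum of the irreducible $V$-submodules of $\widetilde X$.
The $\widehat G$-grading defines an action of $G$ on $\widetilde X$ with
$hY(v,z)h^{-1}=Y(hv,z)$. This action permutes the irreducible submodules, so
$S$ is graded. Thus $S$ contains some $(V^\chi\cdot X)\otimes\chi$. Applying
$V^{\chi^{-1}}$ and Lemma \ref{restrict}(i), we get $S\cap(X\otimes1)\ne0$.
Hence $S$ contains $X\otimes1$, and $S=\widetilde X$. Therefore $\widetilde X$
and its quotient $V\cdot X$ are completely reducible. \qed

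\begin{prop}\label{zhu}
If $A_g(V)$ is semisimple, then $\cC_g$ is semisimple.
\end{prop}

\pf The algebra $A=A_g(V)$ is semisimple of at most countable dimension over
$\C$, so it is finite dimensional. By averaging over $G$, the image of $U$ in
$A$ is the fixed subalgebra $B=A^G$. This subalgebra is semisimple. To see
this, let $x$ lie in the radical of $B$, let $a\in A$, and let $\bar a\in B$ be
the average of $a$. The trace of the regular representation of $A$ is
$G$-invariant and $x\bar a$ is nilpotent, so $\Tr(xa)=\Tr(x\bar a)=0$. The
trace form of $A$ is nondegenerate, so $x=0$.

Suppose that $\cC_g$ is not semisimple. Among its non-projective simple objects
choose $X$ with the smallest lowest weight $\lambda$, and let $P$ be the
projective cover of $X$. Each $V^\chi\boxtimes P$ is an indecomposable object
of $\cC_g$ which is not simple. It has no projective composition factor, since
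such a factor would also be injective and would split off. So all weights of
$M=V\boxtimes P$ are at least $\lambda$, and $M_{[\lambda]}\subset\Omega(M)$.
By Theorem \ref{DZthm}(i), the operators $o(u)$, $u\in U$, make $P_{[\lambda]}$
a $B$-module.

Let $Q$ be the unique maximal submodule of $P$. It contains the socle of $P$,
which is isomorphic to $X$ by (M2). Thus $Q_{[\lambda]}\ne0$. As $B$ is
semisimple, $P_{[\lambda]}=Q_{[\lambda]}\oplus E$ for some $B$-submodule $E$,
and $E\neq0$ because $P/Q\cong X$. The submodule $U\cdot E$ is not contained in
$Q$, so it equals $P$. But the weight $\lambda$ subspace of $U\cdot E$ is
spanned by the vectors $o(u)e$ with $e\in E$, and so equals $E$. This forces
$Q_{[\lambda]}=0$, a contradiction. \qed

\section{Criteria for $g$-rationality}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $V$ be a strongly finite vertex operator superalgebra, let $g$ be an
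automorphism of finite order, and put $G=\langle g,\sigma\rangle$. The
following are equivalent:

{\rm(a)} $V$ is $g$-rational.

{\rm(b)} $A_g(V)$ is semisimple.

{\rm(c)} $L(0)$ is diagonalizable on every admissible $g$-twisted $V$-module.

{\rm(d)} Every weak $g$-twisted $V$-module is a direct sum of irreducible
ordinary $g$-twisted modules.

{\rm(e)} In the complexified Grothendieck group of $V^G$, the element
$\sum_{\chi}\chi(g)[V^\chi]$ is a linear combination of classes of projective
modules.

{\rm(f)} $V$ is $g\sigma$-rational.

\noindent Moreover, these conditions hold if $V$ is $g^k$-rational for some
integer $k$.
\end{thm}

\pf We show that each of (a)--(e) is equivalent to the semisimplicity of
$\cC_g$. For (e) this is Theorem \ref{cat}.

If $\cC_g$ is semisimple, then (d) holds by Proposition \ref{regular}. Clearly
(d) implies (c). It also implies (a). Indeed, let $D$ be the grading operator
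of an admissible module $M$. Then $D-L(0)$ is diagonalizable and commutes with
the action of $V$. In each of its eigenspaces every submodule is graded, so by
(d) the module $M$ is a direct sum of simple graded submodules. Next, (a)
implies (b) by Theorem \ref{DZthm}(ii), and (b) implies that $\cC_g$ is
semisimple by Proposition \ref{zhu}.

Assume (c), and let $W\in\cC_g$. Then $L(0)$ is diagonalizable on the
admissible module $V\boxtimes W$, and hence on $W$. So
$\theta_W=e^{2\pi iL(0)}$ is diagonalizable, and $\cC_g$ is semisimple by
Theorem \ref{cat}.

The results of Section 5 hold for every element of $G$. The same reasoning
therefore shows, for each $h\in G$, that $V$ is $h$-rational if and only if
$\cC_h$ is semisimple. The equivalence of (a) and (f) now follows from Theorem
\ref{cat} and Lemma \ref{parity}. The last assertion follows from Lemma
\ref{roots}. \qed

\begin{coro}
A strongly finite vertex operator algebra is rational if and only if it has no
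grading-restricted generalized module on which $L(0)$ has a Jordan block of
size greater than one.
\end{coro}

\pf Here $G=1$ and $\cC=\cC_1$ is the category of these modules. By the proof
of Theorem \ref{main}, $V$ is rational if and only if $\cC$ is semisimple. By
Theorem \ref{cat}, this holds if and only if $e^{2\pi iL(0)}$, or equivalently
$L(0)$, is diagonalizable on every object of $\cC$. \qed

\begin{coro}
Let $V$ be a strongly finite vertex operator superalgebra. If one of $A(V)$ and
$A_\sigma(V)$ is semisimple, then so is the other. In that case $V_{\bar0}$ is
regular, and $V$ is $g$-rational for every automorphism $g$ of finite order.
\end{coro}

\pf By Theorem \ref{main}, either hypothesis makes $V$ both rational and
$\sigma$-rational. For $G=\langle\sigma\rangle$, all sectors of the category of
$V_{\bar0}$-modules are then semisimple. So $V_{\bar0}$ is regular by Theorem
\ref{known}(ii). Finally, some power of $g$ is $1$, and the last assertion of
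Theorem \ref{main} applies. \qed

\begin{rem}
We have not decided whether it is enough that the single element
$\omega+O_g(V)$ of $A_g(V)$ be diagonalizable. That condition is implied by
both (b) and (c). Our arguments also give no information when $V_{\bar0}$ is
not $C_2$-cofinite.
\end{rem}

\section{Examples}

We first show that simplicity cannot be dropped from Theorem \ref{main}. Start
with the superalgebra $L(\frac12,0)\oplus L(\frac12,\frac12)$ of one free
fermion, and redefine $Y(u,z)v$ to be $0$ when $u$ and $v$ are both odd. The
result is a vertex operator superalgebra $V$ which satisfies all the conditions
for strong finiteness except simplicity. Its even part $L(\frac12,0)$ is
regular \cite{DLM1}, so (c) holds for $g=1$. The algebra $A(V)$ is a quotient
of $A(L(\frac12,0))$ by \cite[Section 3]{DZ}, so (b) holds as well. However,
$V$ is indecomposable, being generated by $V_0=\C{\bf1}$, and $V_{\bar1}$ is a
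nonzero proper submodule. Hence $V$ is not rational.

Next we apply the theorem to a family of non-rational algebras. Let
$\mathfrak h\neq0$ be a finite dimensional symplectic vector space, let $F$ be
the symplectic fermion algebra on $\mathfrak h$, and let $V$ be the even part
of $F$. Then $V$ is a strongly finite vertex operator algebra which is not
rational, and $Sp(\mathfrak h)/\{\pm1\}$ acts faithfully on it \cite{Ab}. Let
$\widehat F=\widehat F(\mathfrak h)$ be the $F$-module induced from the regular
representation $\Lambda\mathfrak h$ of the zero modes. The operator $L(0)$ is
not diagonalizable on $\widehat F$. As a $V$-module, $\widehat F$ is the sum of
the projective covers of the even and odd parts of $F$ (see \cite{Ab},
\cite{Mc4}).

\begin{prop}
Let $t\in Sp(\mathfrak h)$ have finite order, and let $g$ be the induced
automorphism of $V$. Then $V$ is $g$-rational if and only if neither $1$ nor
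$-1$ is an eigenvalue of $t$.
\end{prop}

\pf Suppose first that $1$ or $-1$ is an eigenvalue. Replacing $t$ by $-t$ if
necessary, we may assume that $\mathfrak h_0=\ker(t-1)\ne0$. This subspace is
symplectic. The tensor product of $\widehat F(\mathfrak h_0)$ with the
$t$-twisted Fock module for $\mathfrak h_0^\perp$ is an admissible $g$-twisted
$V$-module on which $L(0)$ is not diagonalizable. So (c) fails.

Now suppose that $\det(1\pm t)\neq0$. Put $\Gamma=\langle t,-1\rangle$, so that
$G=\Gamma/\{\pm1\}$ and $U=F^\Gamma$. Choose a projective object $Q\in\cC_1$
which maps onto $\widehat F$. The induced surjection of $V$-modules
$V\boxtimes Q\to\widehat F$ (see \cite{CKM}) splits. Hence $\widehat F$ is
projective in $\cC$, and so are its eigenspaces $\widehat F^\psi$,
$\psi\in\widehat\Gamma$.

The module $\widehat F$ has a $\Gamma$-stable filtration with quotients
$\Lambda^j\mathfrak h\otimes F$. For $s\in\Gamma$ put
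$\eta_s=\sum_\psi\psi(s)[F^\psi]$. Then
\[
\sum_\psi\psi(s)[\widehat F^\psi]=\det(1+s)\,\eta_s .
\]
Taking $s=\pm t$, we see that $\eta_t$ and $\eta_{-t}$ lie in $\Pi$. Therefore
$\epsilon_g=\frac12(\eta_t+\eta_{-t})\in\Pi$, which is condition (e). \qed

\medskip
For $t$ of order $4$ with $t^2=-1$, the algebra $V$ is $g$-rational but not
$g^2$-rational. So the last assertion of Theorem \ref{main} has no converse,
and the theorem covers cases in which $V$ is not rational.

\begin{thebibliography}{DLM2}
\small

\bibitem[Ab]{Ab} T. Abe, A $\Z_2$-orbifold model of the symplectic fermionic
vertex operator superalgebra, Math. Z. 255 (2007), 755--792.

\bibitem[ABD]{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and
$C_2$-cofiniteness, Trans. Amer. Math. Soc. 356 (2004), 3391--3402.

\bibitem[AV]{AV} D. Adamovi\'c and I. Vukorepa, A $C_2$-cofinite non-rational
principal $W$-algebra of type $D_4$, arXiv:2611.28661.

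\bibitem[BV]{BV} A. Brugui\`eres and A. Virelizier, Quantum double of Hopf
monads and categorical centers, Trans. Amer. Math. Soc. 364 (2012), 1225--1279.

\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex
operator subalgebras, arXiv:1603.05645.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for
vertex operator superalgebra extensions, Mem. Amer. Math. Soc. 295 (2024),
no. 1472.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Regularity of rational vertex
operator algebras, Adv. Math. 132 (1997), 148--166.

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Twisted representations of
vertex operator algebras, Math. Ann. 310 (1998), 571--600.

\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory, Duke Math. J.
86 (1997), 305--321.

\bibitem[DRY]{DRY} C. Dong, L. Ren and M. Yang, Super orbifold theory, Adv.
Math. 405 (2022), 108481.

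\bibitem[DZ]{DZ} C. Dong and Z. Zhao, Twisted representations of vertex
operator superalgebras, Commun. Contemp. Math. 8 (2006), 101--121. Theorem
numbers refer to the arXiv version.

\bibitem[EG]{EG} P. Etingof and S. Gelaki, On the exponent of
finite-dimensional Hopf algebras, Math. Res. Lett. 6 (1999), 131--140.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
\emph{Tensor Categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, An analogue of
Radford's $S^4$ formula for finite tensor categories, Int. Math. Res. Not.
2004, no. 54, 2915--2933.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, Finite tensor categories, Mosc.
Math. J. 4 (2004), 627--654.

\bibitem[GR]{GR} A. Gainutdinov and I. Runkel, Projective objects and the
modified trace in factorisable finite tensor categories, Compos. Math. 156
(2020), 770--821.

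\bibitem[H]{H} Y.-Z. Huang, Cofiniteness conditions, projective covers and the
logarithmic tensor product theory, J. Pure Appl. Algebra 213 (2009), 458--475.

\bibitem[HLZ]{HLZ} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor
category theory, I--VIII, arXiv:1012.4193 and its sequels.

\bibitem[KW]{KW} V. Kac and W. Wang, Vertex operator superalgebras and their
representations, Contemp. Math. 175 (1994), 161--191.

\bibitem[KMN]{KMN} Y. Kashina, S. Montgomery and S.-H. Ng, On the trace of the
antipode and higher indicators, Israel J. Math. 188 (2012), 57--89.

\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, On higher
Frobenius--Schur indicators, Mem. Amer. Math. Soc. 181 (2006), no. 855.

\bibitem[Li]{Li} H. Li, Symmetric invariant bilinear forms on vertex operator
algebras, J. Pure Appl. Algebra 96 (1994), 279--297.

\bibitem[LZ]{LZ} K. Li and S. Zhu, On the exponent of finite-dimensional
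non-cosemisimple Hopf algebras, arXiv:1807.09450.

\bibitem[Lo]{Lo} M. Lorenz, Representations of finite-dimensional Hopf
algebras, J. Algebra 188 (1997), 476--505.

\bibitem[Mc1]{Mc1} R. McRae, On the tensor structure of modules for compact
orbifold vertex operator algebras, Math. Z. 296 (2020), 409--452.

\bibitem[Mc2]{Mc2} R. McRae, Twisted modules and $G$-equivariantization in
logarithmic conformal field theory, Comm. Math. Phys. 383 (2021), 1939--2019.

\bibitem[Mc3]{Mc3} R. McRae, On rationality for $C_2$-cofinite vertex operator
algebras, arXiv:2108.01898.

\bibitem[Mc4]{Mc4} R. McRae, Deligne tensor products of categories of modules
for vertex operator algebras, arXiv:2304.14023.

\bibitem[Mc5]{Mc5} R. McRae, Rigidity for pivotal braided r-categories of
moderate growth and applications to vertex operator algebras, arXiv:2611.17732.

\bibitem[Mi1]{Mi1} M. Miyamoto, Modular invariance of vertex operator algebras
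satisfying $C_2$-cofiniteness, Duke Math. J. 122 (2004), 51--91.

\bibitem[Mi2]{Mi2} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models,
Comm. Math. Phys. 335 (2015), 1279--1286.

\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, Frobenius--Schur indicators and
exponents of spherical categories, Adv. Math. 211 (2007), 34--71.

\bibitem[S1]{S1} K. Shimizu, On indicators of Hopf algebras, Israel J. Math.
207 (2015), 155--201.

\bibitem[S2]{S2} K. Shimizu, The monoidal center and the character algebra,
J. Pure Appl. Algebra 221 (2017), 2338--2371.

\bibitem[S3]{S3} K. Shimizu, Non-degeneracy conditions for braided finite
tensor categories, Adv. Math. 355 (2019), 106778.

\bibitem[WY]{WY} H. Wang and J. Yang, Equivalence between rationality and
modular invariance under $C_2$-cofiniteness, arXiv:2610.36565.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator
algebras, J. Amer. Math. Soc. 9 (1996), 237--302.

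\end{thebibliography}

\end{document}
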